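\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\newcommand{\enne}{{\cal N}}
\newcommand{\emme}{{\cal M}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\sL}{{\sf L}}
\newcommand{\sU}{{\sf U}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finproof}{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\Large\textsf{Highest weight of the $U_q(gl(\enne))$ open spin chains\\[1.2ex]
in any representation: a short proof}}\\[2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
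We give a short proof of the theorem of Arnaudon, Cramp\'e, Doikou, Frappat
and Ragoucy that the pseudo-vacuum of a $U_q(gl(\enne))$ spin chain is a
highest weight vector of the open monodromy matrix, with explicit
eigenvalues, for any representation and any diagonal boundary.

The vanishing conditions follow from an invariant subspace. The eigenvalues
follow from the fact that a matrix which is both lower and upper triangular
is diagonal. The same identity gives the highest weight of the inverse
monodromy matrix, so that no quantum minors are needed. The proof uses two
components of the FRT relation and holds also at roots of unity.
\end{abstract}

\noindent MSC: 81R50, 17B37

\section{Introduction}

Since the works of Cherednik \cite{cherednik} and Sklyanin \cite{sklyanin},
integrable open spin chains have been built from a closed monodromy matrix
$\cT(z)$ and a boundary matrix $K(z)$, through the product
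$\cB(z)=\cT(z)K(z)\cT(z^{-1})^{-1}$. The algebraic and analytical Bethe
ans\"atze both start from the action of $\cB(z)$ on a reference state. For
the $\cU_q(gl(\enne))$ chains in arbitrary representations, this action was
determined by Arnaudon, Cramp\'e, Doikou, Frappat and Ragoucy
\cite[theorem 2.8]{ACDFR}: when $K(z)$ is diagonal, a highest weight vector
of $\cT(z)$ is a highest weight vector of $\cB(z)$, with explicit
eigenvalues. Their open chain spectrum rests on this theorem, and our
purpose is to prove it more simply.

The known proofs have two stages. One first finds the highest weight of
$\cT^{-1}$, and then commutes the entries of $\cT$ through those of
$\cT^{-1}$. In \cite{ACDFR}, the first stage uses the quantum comatrix, and
the second leads to a coupled linear system whose solution has to be checked
and then resummed. The model for this, and the shortest earlier computation
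we know, is the Yangian case treated by Molev and Ragoucy
\cite[section 4]{MR}. There the comatrix is followed by two coupled
recursions, compared by induction according to the blocks of $K$. For super
Yangians, the first stage was carried out by an induction on the modes,
combined with quantum determinants in \cite{RS} and with the Gauss
decomposition of $\cT$ in \cite{Lu}. Belliard and Ragoucy \cite{BR} treat
the rational and trigonometric cases together, and construct embeddings of
reflection algebras which remove one index at a time.

Here one identity does the work of both stages. We gather the products of
entries of $\cT$ and $\cT^{-1}$, applied to the reference state, into a
lower triangular matrix $F$ and an upper triangular matrix $G$. The FRT
relation then reads $FC=CG$, with $C$ a matrix of scalars. If $C=\sL\sU$ is
its triangular factorisation, then $\sL^{-1}F\sL=\sU G\sU^{-1}$ must be
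diagonal. This determines $F$, and hence the eigenvalues of $\cB(z)$. The
absence of poles in $F$ determines those of $\cT^{-1}$.

Several ingredients are borrowed. The products forming $F$ and $G$ appear in
\cite{MR,ACDFR}. The spaces $V_m$ below are the usual vacuum sectors of the
nested Bethe ansatz \cite{KR} (see also \cite{GMR}). The shift of spectral
parameter in the factorisation of $C$ is the scalar counterpart of the one
in \cite{BR}. A cancellation of poles is noted in \cite{ACDFR} as a
consequence of the eigenvalue formulae, whereas we use it to derive them.
What we have not seen elsewhere is the matrix argument above. No result of
these papers is assumed.

The paper is organised as follows. Section \ref{sect:alg} fixes the
notation. The theorem is proved in section \ref{sect:hw} for finite
dimensional representations, which is the setting of \cite{ACDFR}. Section
\ref{sect:formal} shows that the same proof applies to arbitrary modules at
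zero central charge. The matrix $C$ is factorised in appendix \ref{sect:R}.

\section{Algebraic structures\label{sect:alg}}

\subsection{The quantum affine algebra $\cU_q(\wh{gl}(\enne))$}

Let $q$ be a non-zero complex number with $q^2\neq1$. It may be a root of
unity. We set $\fa(x)=qx-q^{-1}x^{-1}$ and $\fb(x)=x-x^{-1}$, and write the
$R$ matrix of \cite{ACDFR} as
\begin{gather}
R(x)=\fb(x)\sum_{a\neq b}E_{aa}\otimes E_{bb}
+\sum_{a,b=1}^\enne r_{ab}(x)\,E_{ab}\otimes E_{ba}\,,\label{R}\\
r_{aa}(x)=\fa(x)\,,\qquad
r_{ab}(x)=(q-q^{-1})\,x^{{\rm sgn}(b-a)}\quad(a\neq b)\,.\nonumber
\end{gather}
Let $V$ be a finite dimensional complex vector space. A monodromy matrix is
a rational function $\cT(z)=\sum_{a,b}E_{ab}\otimes T_{ab}(z)$ with values
in $End(\CC^\enne\otimes V)$, invertible for generic $z$, which obeys the
FRT relation
\begin{equation}
R_{12}(x)\,\cT_1(z)\,\cT_2(w)=\cT_2(w)\,\cT_1(z)\,R_{12}(x)\,,
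\qquad x=z/w\,.\label{rtt}
\end{equation}
This includes the chains of \cite{ACDFR}, with any number of sites, any
representations and any inhomogeneities. We denote by $T'_{ab}(w)$ the
entries of $\cT(w)^{-1}$.

Only two components of (\ref{rtt}) will be used. For $a\neq c$, the
coefficient of $E_{ab}\otimes E_{cd}$ is
\begin{multline}
\fb(x)\,T_{ab}(z)T_{cd}(w)+r_{ac}(x)\,T_{cb}(z)T_{ad}(w)\\
=(1-\delta_{bd})\,\fb(x)\,T_{cd}(w)T_{ab}(z)+r_{db}(x)\,T_{cb}(w)T_{ad}(z)\,.
\label{comp1}
\end{multline}
Next, (\ref{rtt}) is equivalent to
$\cT_1(z)R_{12}(x)\cT_2(w)^{-1}=\cT_2(w)^{-1}R_{12}(x)\cT_1(z)$. The first
sum in (\ref{R}) does not contribute to the coefficient of
$E_{ik}\otimes E_{ki}$ in this equation, which is
\begin{equation}
\sum_{a=1}^\enne T_{ia}(z)T'_{ai}(w)\,r_{ak}(x)
=\sum_{a=1}^\enne r_{ia}(x)\,T'_{ka}(w)T_{ak}(z)\,.\label{comp2}
\end{equation}

A non-zero vector $\omega\in V$ is a highest weight vector of $\cT(z)$ if
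\begin{equation}
T_{ab}(z)\,\omega=0\quad(a>b)\,,\qquad T_{aa}(z)\,\omega=P_a(z)\,\omega\,,
\label{hw}
\end{equation}
for some non-zero rational functions $P_a(z)$. Such a vector is fixed from
now on. It need not generate $V$.

\subsection{The quantum reflection algebra}

The monodromy matrix of the open chain is
\begin{equation}
\cB(z)=\cT(z)\,K(z)\,\cT(z^{-1})^{-1}=\sum_{i,j}E_{ij}\otimes B_{ij}(z)\,,
\qquad K(z)={\rm diag}\big(D_1(z),\ldots,D_\enne(z)\big)\,.
\end{equation}
The diagonal solutions of the reflection equation considered in
\cite{ACDFR} depend on $\xi\in\CC$ and on an integer
$0\leq\emme\leq\enne$:
\begin{equation}
D_k(z)=\begin{cases}\alpha(z;\xi)=z^2(z^2-\xi^2)\,,&k\leq\emme\,,\\
\beta(z;\xi)=1-\xi^2z^2\,,&k>\emme\,.\end{cases}\label{Kdiag}
\end{equation}
Until the last step of the proof, the $D_k(z)$ may be any rational
functions.

\section{Finite dimensional representations\label{sect:hw}}

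\subsection{Invariant subspaces}

\begin{lemma}\label{lem:tri}
For $i>j$, one has $T'_{ij}(w)\,\omega=0$ and $B_{ij}(z)\,\omega=0$.
\end{lemma}
\prf Let $e_1,\ldots,e_\enne$ be the canonical basis of $\CC^\enne$, and set
$$
V_m=\{v\in V\ :\ T_{ab}(z)\,v\equiv0\ \text{ whenever }a>m\geq b\}\,,\qquad
W_m=\bigoplus_{b\leq m}e_b\otimes V_m\,.
$$
For $a>m\geq b,c,d$, every term of (\ref{comp1}) except the first has a
rightmost factor which annihilates $V_m$. Hence the first term annihilates
$V_m$ too, that is, $T_{cd}(w)V_m\subset V_m$ for $c,d\leq m$. Since
$T_{cd}(w)V_m=0$ for $c>m\geq d$, the space $W_m$ is stable under $\cT(w)$.

Being finite dimensional, $W_m$ is also stable under $\cT(w)^{-1}$. It is
stable under the diagonal matrix $K(z)$, and therefore under $\cB(z)$. Now
$e_j\otimes\omega\in W_j$, so its images under $\cT(w)^{-1}$ and $\cB(z)$
have no component along $e_i$ for $i>j$. \finproof

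\subsection{Diagonalisation}

We introduce two $\enne\times\enne$ matrices whose entries are $V$-valued
rational functions:
\begin{equation}
F_{ia}=T_{ia}(z)\,T'_{ai}(w)\,\omega\,,\qquad
G_{ak}=T'_{ka}(w)\,T_{ak}(z)\,\omega\,.
\end{equation}
Let $\sL$ be the scalar lower triangular matrix with entries
\begin{equation}
\sL_{kk}=1\,,\qquad \sL_{ik}=\frac{q^2-1}{q^{2k}x^2-1}\quad(i>k)\,.\label{L}
\end{equation}

\begin{lemma}\label{lem:diag}
One has $F=\sL\,\Psi\,\sL^{-1}$, where $\Psi$ is the diagonal matrix with
entries $\Psi_k=P_k(z)\,T'_{kk}(w)\,\omega$.
\end{lemma}
\prf By lemma \ref{lem:tri}, $F$ is lower triangular. By (\ref{hw}), $G$ is
upper triangular with diagonal $\Psi$. Relation (\ref{comp2}) applied to
$\omega$ reads
$$FC=CG\,,\qquad C_{ab}=qx\,r_{ab}(x)\,.$$
Lemma \ref{lem:LU} gives $C=\sL\sU$, with $\sU$ scalar, upper triangular and
invertible. Thus
$$\sL^{-1}F\,\sL=\sU\,G\,\sU^{-1}\,.$$
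The left-hand side is lower triangular, and the right-hand side is upper
triangular with diagonal $\Psi$. Both are therefore equal to $\Psi$.
\finproof

The entries of $F$ and $\Psi$ are finite sums of terms $f(z)g(w)v$, with
$f,g$ rational and $v\in V$. They can therefore be restricted to
$z=q^{-k}w$ and to $w=z^{-1}$. The first restriction gives the highest
weight of $\cT^{-1}$, and the second gives that of $\cB$.

\subsection{Highest weights}

\begin{lemma}\label{lem:inv}
One has $T'_{kk}(w)\,\omega=\wh P_k(w)\,\omega$, where
\begin{equation}
\wh P_k(w)=\frac{1}{P_k(wq^{-k+1})}\,
\prod_{a=1}^{k-1}\frac{P_a(wq^{-a})}{P_a(wq^{-a+1})}\,.\label{Phat}
\end{equation}
\end{lemma}
\prf By lemma \ref{lem:diag}, $F_{kk}=\Psi_k$ for all $k$, and the entry
$(k+1,k)$ of $F\sL=\sL\Psi$ is
\begin{equation}
(q^{2k}x^2-1)\,F_{k+1,k}=(q^2-1)\,(\Psi_k-\Psi_{k+1})\,.\label{sub}
\end{equation}
At $z=q^{-k}w$ the left-hand side vanishes, so that
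$$P_{k+1}(wq^{-k})\,T'_{k+1,k+1}(w)\,\omega=P_k(wq^{-k})\,T'_{kk}(w)\,\omega\,.$$
The entry $(1,1)$ of $\cT(w)^{-1}\cT(w)=1$, applied to $\omega$, gives
$P_1(w)\,T'_{11}(w)\,\omega=\omega$. The result follows by induction on
$k$. \finproof

We can now prove theorem 2.8 of \cite{ACDFR}.

\begin{theorem}\label{theo:main}
Let $\omega$ be a highest weight vector of $\cT(z)$ with weight
$(P_1(z),\ldots,P_\enne(z))$, and let $K(z)$ be given by (\ref{Kdiag}). Then
$B_{ij}(z)\,\omega=0$ for $i>j$, and
\begin{equation}
B_{ii}(z)\,\omega=\left(\Gamma_i(z)\,P_i(z)\,\wh P_i(z^{-1})
+\sum_{k=1}^{i-1}\frac{q^2-1}{q^{2k}z^4-1}\,
\Gamma_k(z)\,P_k(z)\,\wh P_k(z^{-1})\right)\omega\,,\label{valB}
\end{equation}
where $\wh P_k$ is given by (\ref{Phat}) and
\begin{equation}
\Gamma_k(z)=\frac{q^{k-1}\,\fb(z^2)}{\fb(q^{k-1}z^2)}\times
\begin{cases}\alpha(z;\xi)\,,&k\leq\emme\,,\\
q^{-2\emme}\,\beta(zq^\emme;\xi)\,,&k>\emme\,.\end{cases}\label{Gamma}
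\end{equation}
\end{theorem}
\prf The vanishing is part of lemma \ref{lem:tri}. Put $w=z^{-1}$, so that
$x^2=z^4$. Let $D$ be the column $(D_1,\ldots,D_\enne)^t$, and define the
column $\Gamma$ by $\sL\Gamma=D$. Lemma \ref{lem:diag} gives
$$B_{ii}(z)\,\omega=\sum_aF_{ia}D_a=(\sL\,\Psi\,\Gamma)_i\,,$$
which is (\ref{valB}), by (\ref{L}) and lemma \ref{lem:inv}.

It remains to compute $\Gamma$. Set $d_k=q^{2k}z^4-1$ and
$\gamma_k=q^{2-2k}d_{k-1}\Gamma_k$. Since $1-\sL_{k+1,k}=q^2d_{k-1}/d_k$, the
first row of $\sL\Gamma=D$ and the differences of consecutive rows read
$$\gamma_1=d_0D_1\,,\qquad \gamma_{k+1}-\gamma_k=q^{-2k}d_k\,(D_{k+1}-D_k)\,.$$
For the matrix (\ref{Kdiag}), the only jump is at $k=\emme$, and
$\beta-\alpha=-d_0$. Hence $\gamma_k=d_0\,\alpha$ for $k\leq\emme$, while
for $k>\emme$ (including the case $\emme=0$)
$$\gamma_k=d_0\,(\alpha-q^{-2\emme}d_\emme)
=d_0\,(q^{-2\emme}-\xi^2z^2)=d_0\,q^{-2\emme}\beta(zq^\emme;\xi)\,.$$
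As $q^{2k-2}d_0/d_{k-1}=q^{k-1}\fb(z^2)/\fb(q^{k-1}z^2)$, this is
(\ref{Gamma}). \finproof

Summing (\ref{valB}) over $i$ gives the eigenvalue from which the analytical
Bethe ansatz starts.

\begin{corollary}
For any diagonal matrix $K^+(z)={\rm diag}(k_1(z),\ldots,k_\enne(z))$, the
vector $\omega$ is an eigenvector of $tr\big(K^+(z)\cB(z)\big)$, with
eigenvalue
$$
\sum_{j=1}^\enne\Big(k_j(z)+\frac{q^2-1}{q^{2j}z^4-1}\sum_{i>j}k_i(z)\Big)\,
\Gamma_j(z)\,P_j(z)\,\wh P_j(z^{-1})\,.
$$
\end{corollary}

\subsection{Example: one site in the fundamental representation}

Take $\cT(z)=R_{01}(z)$ and $\omega=e_1$, so that $P_1=\fa$ and $P_k=\fb$
for $k\geq2$. The inverse is $\cT(w)^{-1}=R_{10}(w^{-1})/\zeta(w)$, with
$\zeta(w)=\fa(w)\fa(w^{-1})$. One reads off directly
$$\wh P_1(w)=\frac{1}{\fa(w)}\,,\qquad
\wh P_k(w)=\frac{\fb(w^{-1})}{\zeta(w)}\quad(k\geq2)\,,\qquad
F_{21}=\frac{(q-q^{-1})^2}{x\,\zeta(w)}\,\omega\,.$$
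The first two formulae agree with (\ref{Phat}), since $\fa(w/q)=\fb(w)$ and
$\fb(w/q)=-\fa(w^{-1})$. Relation (\ref{sub}) for $k=1$ reduces to the
identity $(q-q^{-1})\,\fa(z/w)=\fa(z)\fa(w^{-1})-\fb(z)\fb(w^{-1})$.

\section{Arbitrary representations\label{sect:formal}}

At zero central charge, $\cU_q(\wh{gl}(\enne))$ is generated by two matrices
$\cT^\pm(z)$, which are power series in $z^{\pm2}$. Their constant terms are
triangular, with mutually inverse diagonal entries. They obey (\ref{rtt})
for all four pairs of signs; the pair $(-,+)$ follows from $(+,-)$ because
$R_{12}(x)R_{21}(x^{-1})=\zeta(x)$. The reflection algebra is generated by
$\cB(z)=\cT^+(z)K(z)\cT^-(z^{-1})^{-1}$.

Let $V$ be a module of any dimension, and let $\omega$ obey (\ref{hw}) for
both matrices, with weights $P_a^\pm(z)$. These series have non-zero
constant terms. Then theorem \ref{theo:main} holds with $P_k=P_k^+$, and
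with $\wh P_k$ built from the $P_a^-$. The proof is the one above, with
$\cT(w)^{-1}$ read as $\cT^-(w)^{-1}$, up to the following three points.

\begin{enumerate}
\item For $\epsilon=\pm$, relations (\ref{comp1}) and (\ref{comp2}) with
$\cT(z)=\cT^\epsilon(z)$, applied to a vector, take values in spaces of
iterated Laurent series in $z^{\pm1}$ and $w^{\pm1}$. These are vector
spaces over $\CC(z,w)$, so one may divide by $\fb(x)$ and multiply by
$\sL^{\pm1}$ and $\sU^{\pm1}$.

\item In lemma \ref{lem:tri}, define $V_m$ using the coefficients of both
$T^+_{ab}$ and $T^-_{ab}$. As before, $W_m$ is stable under the coefficients
of $\cT^\pm$. The constant term of $\cT^-$ is invertible on $W_m$, since it
is triangular and the inverses of its first $m$ diagonal entries are
coefficients of $T^+_{11},\ldots,T^+_{mm}$, which preserve $V_m$. Hence
$W_m$ is stable under the coefficients of $\cT^-(w)^{-1}$. Lemmas
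\ref{lem:tri} and \ref{lem:diag} follow, for both values of $\epsilon$.

\item For lemma \ref{lem:inv}, take $\epsilon=-$. Relation (\ref{sub})
involves power series in $z^{-1},w^{-1}$ multiplied by Laurent polynomials,
so the substitution $z=q^{-k}w$ is allowed. For the theorem, take
$\epsilon=+$. Once denominators are cleared, $F=\sL\Psi\sL^{-1}$ involves
power series in $z,w^{-1}$ multiplied by Laurent polynomials, so the
substitution $w=z^{-1}$ is allowed.
\end{enumerate}

\section{Conclusion}

The highest weights of $\cT^{-1}$ and of $\cB$ are two specialisations of
the identity $F=\sL\Psi\sL^{-1}$, in which the representation enters only
through $\Psi$. This explains the shape of (\ref{valB}): its coefficients
are the entries of $\sL$, the boundary factors are $\Gamma=\sL^{-1}D$, and
the shifts in (\ref{Phat}) are the poles of $\sL$. The reflection equation
plays no role, and (\ref{valB}) holds for any diagonal $K(z)$ with this
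definition of $\Gamma$.

We have not considered the other results of \cite{ACDFR}, such as the
dressing of the eigenvalues or the classification of soliton non-preserving
boundaries. It would be interesting to know whether a similar factorisation
exists for the orthogonal and symplectic $R$ matrices, whose additional term
modifies (\ref{comp2}).

\appendix
\section{A property of the $R$ matrix\label{sect:R}}

Let $C_n(t)$ be the $n\times n$ matrix with entries $q^2t-1$ on the
diagonal, $(q^2-1)t$ above it and $q^2-1$ below it. The matrix $C$ of lemma
\ref{lem:diag} is $C_\enne(x^2)$.

\begin{lemma}\label{lem:LU}
Over $\CC(t)$, one has $C_n(t)=\sL\sU$, where $\sU$ is upper triangular and
invertible, and $\sL$ is lower triangular with $\sL_{kk}=1$ and
$\sL_{ik}=(q^2-1)/(q^{2k}t-1)$ for $i>k$.
\end{lemma}
\prf The case $n=1$ is clear. For $n>1$, subtract $(q^2-1)/(q^2t-1)$ times
the first row from each of the others. This clears the first column below
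the pivot $q^2t-1$, and subtracts $s=(q^2-1)^2t/(q^2t-1)$ from every entry
of the remaining block. With $\kappa=(t-1)/(q^2t-1)$, one has
$$q^2t-1-s=\kappa\,(q^4t-1)\,,\qquad (q^2-1)t-s=\kappa\,(q^2-1)\,q^2t\,,\qquad
q^2-1-s=\kappa\,(q^2-1)\,.$$
The remaining block is therefore $\kappa\,C_{n-1}(q^2t)$, and the lemma
follows by induction on $n$. \finproof

\end{document}
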